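\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Part}{Part}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}

\begin{document}
\title{A note on Jech's partition property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note shows that a strongly compact cardinal can fail to have the
partition property introduced by Jech \cite{Jech}.
An uncountable regular cardinal \(\kappa\) is strongly compact if for each
\(\lambda\geq\kappa\), there is a fine \(\kappa\)-complete ultrafilter on
\(P_\kappa(\lambda)=\{x\subseteq\lambda : |x|<\kappa\}\).
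A family \(Y\subseteq P_\kappa(\lambda)\) is cofinal if each member of
\(P_\kappa(\lambda)\) is included in a member of \(Y\), and \([Y]^2\) denotes
the set of pairs \((x,y)\) of members of \(Y\) with \(x\subsetneq y\).
The partition property \(\Part(\kappa,\lambda)\) asserts that every function
\(F:[P_\kappa(\lambda)]^2\to 2\) is constant on \([Y]^2\) for some cofinal \(Y\).

\begin{thm}\label{thm:main}
    If ZFC is consistent with a supercompact cardinal, then it is consistent
    with a strongly compact cardinal \(\kappa\) such that
    \(\Part(\kappa,\kappa^+)\) fails.
\end{thm}

Matet \cite{MatetCompact} proved that if \(\Part(\kappa,\lambda)\) holds for
all \(\lambda\geq\kappa\), then \(\kappa\) is strongly compact.
By Theorem \ref{thm:main} the converse is unprovable, so Jech's property does
not characterize strong compactness in the way that \(\kappa\to(\kappa)^2_2\)
characterizes weak compactness.

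The proof gives a counterexample with the largest possible number of colors.

\begin{thm}\label{thm:colors}
    Assume GCH and let \(\kappa\) be supercompact. There is a set forcing
    extension in which the following hold:
    \begin{enumerate}
        \item[(1)] \(\kappa\) is strongly compact.
        \item[(2)] Some function \(F:[P_\kappa(\kappa^+)]^2\to\kappa^+\) maps
        \([Y]^2\) onto \(\kappa^+\) for every cofinal
        \(Y\subseteq P_\kappa(\kappa^+)\).
    \end{enumerate}
\end{thm}

The approach has a point in common with Goldberg's proof of the HOD dichotomy from a
strongly compact cardinal \cite{Goldberg}. The key observation there, found
earlier by Usuba \cite{Usuba}, is that Solovay's stationary splitting argument
applies to embeddings \(j:V\to M\) with \(j[\delta]\notin M\). Since \(j\) is
continuous at ordinals of small cofinality, data attached to these ordinals
reappear at \(\sup j[\delta]\), where \(M\) can read them off a small set.
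The set may contain extra points, outside the range of \(j\), which do no harm
in a covering theorem. Here the data are a sequence of
guesses for a homogeneous set, and we use the extra points to spoil the guesses.

As far as we know, it was open whether strong compactness implies
\(\Part(\kappa,\lambda)\) for all \(\lambda\); see \cite{FuchsMinden} for a
summary of the known implications. Menas \cite{MenasPartition} proved that
supercompactness suffices, and Magidor \cite{Magidor} that it is necessary if
the homogeneous sets are required to be stationary. Matet \cite{MatetCov}
derived \(\Part(\kappa,\lambda)\) from strong compactness together with a
hypothesis on the covering number for category. The closest negative results
are those of Abe (see \cite{MatetCov}) and Matet \cite{MatetBracket}. The latter
shows that if \(\kappa\) is strongly compact and
\(\mathfrak d_\kappa\leq\lambda^{<\kappa}\), then \emph{some} cofinal family
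has a coloring that takes \(\lambda^{<\kappa}\) values on all its cofinal
subfamilies. These results apply to supercompact cardinals as well, so they
cannot refute \(\Part(\kappa,\lambda)\). Krueger \cite{Krueger} and
Sakai--Torres \cite{SakaiTorres} separate strong compactness from
supercompactness using properties of stationary sets. Like them, we preserve
strong compactness by a version of an argument of Magidor.

\section{The proof}
Fix an inaccessible cardinal \(\rho\) and let \(\delta=\rho^+\). A set is
\emph{small} if its cardinality is less than \(\rho\). For each infinite
regular \(\mu\), let \(Z_\mu\) be the group of finite subsets of \(\mu\) under
symmetric difference, written additively.

A \emph{\(\rho\)-system} is a sequence
\(h=\langle h_\eta:\eta<\gamma\rangle\) with \(\gamma\leq\delta\) and
\(h_\eta\subseteq\eta\). A limit ordinal \(\eta<\gamma\) is \emph{active} for
a set \(a\subseteq\delta\) if \(a\cap h_\eta\) is cofinal in \(\eta\).
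A \emph{\(\mu\)-splitting} of \(a\) is a function \(d:a\to Z_\mu\) such that
for every active \(\eta\) of cofinality \(\mu\) and every \(z\in Z_\mu\),
\[\{\alpha\in a\cap h_\eta : d(\alpha)=z\}\text{ is cofinal in }\eta.\]
The system \(h\) is \emph{locally split} if every small \(a\subseteq\delta\)
has a \(\mu\)-splitting for every infinite regular \(\mu<\rho\). It is
\emph{guessing} if for every such \(\mu\) and every unbounded
\(X\subseteq\delta\), there is an \(\eta\) of cofinality \(\mu\) such that
\(h_\eta\) is cofinal in \(\eta\) and included in \(X\). Guessing is a form of
Ostaszewski's principle \(\clubsuit\).

\begin{lma}\label{lma:coloring}
    If there is a locally split guessing \(\rho\)-system, then some
    \(F:[P_\rho(\delta)]^2\to\delta\) maps \([Y]^2\) onto \(\delta\) for every
    cofinal \(Y\).
\end{lma}
\begin{proof}
    List the nonempty members of \(P_\rho(\delta)\) without repetition as
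    \(\langle x_\alpha:\alpha<\delta\rangle\). For each \(\alpha\), choose an
    infinite regular \(\mu_\alpha<\rho\) and a surjection
    \(e_\alpha:Z_{\mu_\alpha}\to x_\alpha\). For \(y\in P_\rho(\delta)\), the
    set \(a_y=\{\alpha:x_\alpha\subsetneq y\}\) is small. Choose a
    \(\mu\)-splitting \(d^\mu_y\) of \(a_y\) for each \(\mu\), and set
    \(F(\emptyset,y)=0\) and
    \[F(x_\alpha,y)=e_\alpha\bigl(d^{\mu_\alpha}_y(\alpha)\bigr).\]

    Let \(Y\) be cofinal and \(\xi<\delta\). There are \(\delta\) many
    \(\alpha\) with \(\xi\in x_\alpha\in Y\), and only \(\rho\) many pairs
    \((\mu,z)\) with \(\mu<\rho\) and \(z\in Z_\mu\). Hence for one such pair,
    \[X=\{\alpha : x_\alpha\in Y,\ \mu_\alpha=\mu,\ e_\alpha(z)=\xi\}\]
    is unbounded. Take \(\eta\) of cofinality \(\mu\) with
    \(h_\eta\subseteq X\) cofinal in \(\eta\), and let \(b\subseteq h_\eta\)
    be a cofinal set of size \(\mu\). There is a \(y\in Y\) with
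    \(b\subseteq a_y\). Then \(\eta\) is active for \(a_y\), so
    \(d^\mu_y(\alpha)=z\) for some \(\alpha\in a_y\cap h_\eta\). Now
    \((x_\alpha,y)\in[Y]^2\) and \(F(x_\alpha,y)=\xi\).
\end{proof}

An argument resembling that of \cite{Goldberg} shows how such a system must behave when
\(\rho\) is strongly compact. Let \(j:V\to M\) have critical point \(\rho\),
and let \(a\in M\) cover \(j[\delta]\) with \(|a|^M<j(\rho)\). Let \(d\in M\)
be an \(\omega\)-splitting of \(a\) for \(j(h)\). By guessing, \(d\) is constant
on \(j[h_\eta]\) for some \(\eta\) of countable cofinality in which \(h_\eta\)
is cofinal. By continuity, \(j(\eta)\) is active for \(a\). So the remaining
colors must all appear at points of \(a\cap j(h_\eta)\) outside the range of
\(j\). The forcing below ensures that there are enough such points, however
\(a\) is chosen.

We first record a case in which splittings are easily combined.

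\begin{lma}\label{lma:patch}
    Let \(h\) be a \(\rho\)-system of length \(\gamma+1\), where \(\gamma\) is
    a limit ordinal and \(h\res\beta\) is locally split for all
    \(\beta<\gamma\). If \(h_\eta=\emptyset\) for all \(\eta\) in some club
    \(C\subseteq\gamma\), then \(h\) is locally split.
\end{lma}
\begin{proof}
    We may assume \(0\in C\). Fix \(\mu\) and a small \(a\), without loss of
    generality a subset of \(\gamma\). For consecutive elements \(i<i'\) of
    \(C\), let \(d\) agree on \(a\cap[i,i')\) with some \(\mu\)-splitting of
    \(a\) for \(h\res i'\). Each active \(\eta<\gamma\) lies strictly between
    two such elements, so \(d\) works below \(\gamma\).

    If \(\gamma\) is active and has cofinality \(\mu\), choose a cofinal
    \(b\subseteq a\cap h_\gamma\) of ordertype \(\mu\), and redefine \(d\) on
    \(b\) so that each value occurs cofinally. This does not affect any
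    \(\eta<\gamma\) of cofinality \(\mu\), since \(b\cap\eta\) is bounded in
    \(\eta\).
\end{proof}

Through Proposition \ref{prp:master}, assume that \(2^\rho=\delta\) and
\(2^\delta=\delta^+\). We use \cite{CummingsHandbook} for standard facts about
iterations and lifting embeddings. A poset is \(\gamma\)-strategically closed
if, in the game where two players build a decreasing sequence, the player Even
(who moves at even stages, including limits) has a strategy for continuing
through all stages below \(\gamma\).

Let \(\bR=\Add(\rho,\delta^+)\) be the poset of small partial functions from
\(\delta^+\times\rho\) to \(2\). It is \(\rho\)-closed and \(\delta\)-cc.
Let \(E\) be the set of triples \((i,i',x)\) with \(i<i'<\delta\) and
\(x\subseteq i'\), so \(|E|=\delta\). A \emph{code} is a function \(A\)
assigning an antichain of \(\bR\) to each element of \(E\). Every subset of
\(E\) in an extension by an \(\bR\)-generic filter \(r\) has the form
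\[A[r]=\{e\in E: A(e)\cap r\neq\emptyset\}\]
for some code \(A\) in the ground model.

A subset \(B\) of a limit ordinal \(\eta\) is \emph{thin} if it is cofinal and
\(B\setminus\beta\) has ordertype less than \(\rho\) for some \(\beta<\eta\).
When \(i\) belongs to a closed set \(c\subseteq\delta\), we write \(i'\) for
the next element of \(c\). Given a system \(h\), a code \(A\), and a limit point
\(\eta\in\dom(h)\) of \(c\), we say \(c\) is \emph{safe at \(\eta\)} if either
\(h_\eta=\emptyset\) or \(\bR\) forces that
\[\{i\in c\cap\eta : (i,i',h_\eta\cap i')\in A[\dot r]\}\]
is not a thin subset of \(\eta\). We say \(c\) is \emph{safe for \(h\) and
\(A\)} if it is safe at all such \(\eta\). Since thinness is absolute, safety
is absolute to forcing extensions with the same \(\bR\).

We now add a system together with a safe club for each code. Fix an enumeration
\(\langle\tau_\xi:\xi<\delta^+\rangle\) of \(H(\delta^+)\) in which every
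element occurs unboundedly often. The posets \(\bT_\beta\), for
\(\beta\leq\delta^+\), are defined by recursion. Once \(\bT_\xi\) is defined,
\(\dot A_\xi\) is a \(\bT_\xi\)-name for the value of \(\tau_\xi\), if
\(\tau_\xi\) is a \(\bT_\xi\)-name whose value is a code, and for the code with
constant value \(\emptyset\) otherwise. A condition in \(\bT_\beta\) is a
triple \(p=(h,c,s)\) such that:
\begin{enumerate}
    \item[(a)] \(h\) is a locally split \(\rho\)-system of length \(\gamma+1\)
    for some \(\gamma<\delta\), called the \emph{height} of \(p\).
    \item[(b)] \(c=\langle c_\xi:\xi\in u\rangle\), where \(u\subseteq\beta\),
    \(|u|\leq\rho\), and each \(c_\xi\) is a closed set of ordinals with
    maximum \(\gamma\).
    \item[(c)] \(s\) is a partial function from \(\beta\) to \(2\) of size at
    most \(\rho\).
    \item[(d)] For all \(\xi<\beta\), the triple
    \(p\res\xi=(h,c\res\xi,s\res\xi)\) belongs to \(\bT_\xi\). If \(\xi\in u\),
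    it forces that \(c_\xi\) is safe for \(h\) and \(\dot A_\xi\).
\end{enumerate}
Set \(q\leq p\) if \(h^q\supseteq h^p\), \(u^q\supseteq u^p\),
\(s^q\supseteq s^p\), and \(c^q_\xi\) end extends \(c^p_\xi\) for all
\(\xi\in u^p\). Let \(\bT=\bT_{\delta^+}\), a subset of \(H(\delta^+)\).

Whenever we build a triple from given conditions, (d) is checked by induction
on \(\xi\): the restriction of the new triple to \(\xi\) is a condition
extending the restrictions of the given ones, so it forces safety at all the
old limit points. Thus we may enlarge \(s\), or add a new index \(\xi\) with
\(c_\xi=\{\gamma\}\). We may also raise the height to any \(\gamma'<\delta\), by
appending empty sets to \(h\) and adding \(\gamma'\) to each \(c_\xi\). If
\(p\in\bT\) and \(q\leq p\res\beta\) in \(\bT_\beta\), then \(p\) and \(q\) have
a common extension: raise \(p\) to the height of \(q\), and replace its
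restriction to \(\beta\) by \(q\). So \(\bT_\beta\) is a complete suborder of
\(\bT\), and \(p\res\beta\) is a reduction of \(p\).

Suppose \(D\subseteq\bT\) is directed, \(|D|\leq\rho\), and the heights of its
members have a supremum \(\gamma\) that is not attained. For
\(X\subseteq\gamma\), let \(\lim(D,X)\) be the triple obtained by taking unions
in every coordinate, setting \(h_\gamma=X\), and adding \(\gamma\) to each
\(c_\xi\). To show that \(\lim(D,X)\) is a lower bound of \(D\), it suffices to
check that its system is locally split and that, at each step of the induction
above, \(c_\xi\) is forced to be safe at \(\gamma\). The second requirement is
vacuous when \(X=\emptyset\).

Given a generic \(g\subseteq\bT\), write \(h^g\) for the union of the systems
\(h^p\) and \(C_\xi\) for the union of the sets \(c^p_\xi\), as \(p\) ranges
over \(g\). Each \(C_\xi\) is club in \(\delta\).

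\begin{lma}\label{lma:basic}
    \(\bT\) is \(\delta\)-strategically closed and \(\delta^+\)-cc.
    If \(g\subseteq\bT\) is generic, then in \(V[g]\):
    \begin{enumerate}
        \item[(1)] \(h^g\) is a locally split \(\rho\)-system of length
        \(\delta\).
        \item[(2)] For every code \(A\), some \(C_\xi\) is safe for \(h^g\)
        and \(A\).
        \item[(3)] There is a \(V\)-generic filter on
        \(\Add(\delta,\delta^+)\).
    \end{enumerate}
\end{lma}
\begin{proof}
    At successor stages Even raises the height by one, and at limit stages she
    plays \(\lim(D,\emptyset)\), where \(D\) is the set of earlier moves. The
    heights of her earlier moves form a club on which the system is empty, so
    this is a condition by Lemma \ref{lma:patch}. In particular \(\bT\) adds no
    \(\rho\)-sequences of ordinals, and it changes neither \(\bR\) nor \(E\).

    Since \(\delta^\rho=\delta\), among any \(\delta^+\) conditions there are
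    \(\delta^+\) whose sets \(u\cup\dom(s)\) form a \(\Delta\)-system. Two of
    these have the same \(h\) and the same restrictions of \(c\) and \(s\) to
    the root. Their coordinatewise union extends both.

    For (1), a small \(a\) lies in \(V\) and has no active points above
    \(\sup a\), so it is handled by any condition in \(g\) of greater height.
    For (2), each value \(A(e)\) lies in \(H(\delta^+)^V\). By the chain
    condition, \(A\) has a name in \(H(\delta^+)^V\), which is a
    \(\bT_\xi\)-name for all large \(\xi<\delta^+\). Hence \(A\) is the value
    of some \(\dot A_\xi\), and (d) applies. For (3), the map
    \((h,c,s)\mapsto s\) is a projection onto a copy of
    \(\Add(\delta,\delta^+)\).
\end{proof}

\begin{prp}\label{prp:guess}
    \(\bT\) forces that \(h^g\) is guessing.
\end{prp}
\begin{proof}
    Fix an infinite regular \(\mu<\rho\) and a condition \(p\) forcing that
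    \(\dot X\) is an unbounded subset of \(\delta\). Let \(\chi\) be a large
    regular cardinal. Call \(N\prec H(\chi)\) \emph{suitable} if
    \(|N|=\rho\subseteq N\), \(N^{<\rho}\subseteq N\), and \(N\) contains
    \(\rho\), \(p\), \(\dot X\), \(\bT\),
    \(\langle\dot A_\xi:\xi<\delta^+\rangle\), and Even's strategy. A condition
    is \emph{\(N\)-complete} if it extends a member of \(O\cap N\) for every
    dense \(O\subseteq\bT\) in \(N\). If \(N\) is suitable, every condition in
    \(N\) has an \(N\)-complete extension. To find one, let Odd meet these
    dense sets one at a time inside \(N\), against Even's strategy. The play
    stays in \(N\) before stage \(\rho\), and Even's move at stage \(\rho\) is
    \(N\)-complete.

    Now play a game of length \(\mu\) against Even's strategy. At each odd stage
    \(n<\mu\), Odd chooses a suitable \(N_n\) containing all earlier moves and
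    models, and plays an \(N_n\)-complete condition \(p_n\leq p\). Let
    \(\eta_n=N_n\cap\delta\) and \(\eta=\sup_n\eta_n\). Then
    \(\cf(\eta)=\mu\), and \(\eta\) is the supremum of the heights of the moves.
    Let \(D\) be the set of moves, and let
    \[X=\{\alpha<\eta:\text{some }p_n\text{ forces }\alpha\in\dot X\}.\]
    By completeness, \(X\) is cofinal in \(\eta\), and for each \(\beta<\eta\),
    some \(p_n\) forces \(\dot X\cap\beta=X\cap\beta\). So it is enough to show
    that \(q=\lim(D,X)\) is a condition. Its system is locally split by Lemma
    \ref{lma:patch}, using the heights of Even's moves.

    Suppose \(\xi\in u^q\) and \(q\res\xi\) is a condition. Let \(\dot W_i\)
    name the antichain \(\dot A_\xi(i,i',\dot X\cap i')\) if
    \(i\in\dot C_\xi\), and the empty set otherwise. Since \(\bT\) adds no
    \(\rho\)-sequences, for each \(i<\eta\) some \(p_n\) decides \(\dot W_i\),
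    say as \(W_i\). If \(i\notin c^q_\xi\), then \(W_i=\emptyset\). If
    \(i\in c^q_\xi\), then for large \(n\) the equation
    \(\dot A_\xi(i,i',X\cap i')=W_i\) is forced by \(p_n\), hence by
    \(p_n\res\xi\), hence by \(q\res\xi\). It remains to show that \(\bR\)
    forces that
    \[\dot B=\{i<\eta:W_i\cap\dot r\neq\emptyset\}\]
    is not thin.

    Suppose otherwise. As \(\bR\) is \(\rho\)-closed, some \(r_0\in\bR\) forces
    \(\dot B\setminus\beta=b\), where \(\beta<\eta\) and \(b\) is a small cofinal
    subset of \(\eta\). Choose \(n\) with \(\xi,\beta\in N_n\), and choose
    \(i_0\in b\setminus\eta_n\). Extending \(r_0\), we may assume that it
    includes some \(w_0\in W_{i_0}\). The condition \(\bar w=w_0\cap N_n\)
    belongs to \(N_n\). We claim that \(p_n\) forces the following:
    \begin{quote}
        For all small \(z\subseteq\delta^+\times\rho\) and all \(\nu<\delta\),
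        there are \(i\geq\nu\) and \(w\in\dot W_i\) with
        \(w\res z\subseteq\bar w\).
    \end{quote}
    If not, then by completeness \(p_n\) forces that some particular
    \(z,\nu\in N_n\) are a counterexample. But \(z\subseteq N_n\), so
    \(w_0\res z\subseteq\bar w\). Also \(i_0\geq\eta_n>\nu\), and a later
    \(p_m\) forces \(w_0\in\dot W_{i_0}\). This proves the claim.

    Apply the claim to \(z=\dom(r_0)\cap N_n\), which is in \(N_n\), and to an
    ordinal \(\nu<\eta_n\) above \(\beta\) and every element of
    \(b\cap\eta_n\). By completeness there are \(i,w\in N_n\) with
    \(\nu\leq i<\eta_n\), \(w\in W_i\), and \(w\res z\subseteq\bar w\). Since
    \(\dom(w)\subseteq N_n\) and \(\bar w\subseteq r_0\), the union
    \(r_0\cup w\) is a condition. It forces \(i\in\dot B\setminus\beta\),
    although \(i\notin b\). This is a contradiction.
\end{proof}

The main step is to continue the system at \(\sup k[\delta]\), for an
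embedding \(k\).

\begin{prp}\label{prp:master}
    Let \(g\subseteq\bT\) be \(V\)-generic and \(r\subseteq\bR\) be
    \(V[g]\)-generic. In some further forcing extension, let \(k:V\to M\) be an
    elementary embedding into a transitive model with \(\crit(k)=\rho\) and
    \(k(\rho)>\delta^+\). Assume that \(g\), \(r\), and
    \(k\res H(\delta^+)^V\) belong to \(M\), and that
    \(P(\delta)\cap M\subseteq V[g][r]\). Then \(k[g]\) has a lower bound in
    \(k(\bT)\).
\end{prp}
\begin{proof}
    In \(M\), the set \(k[g]\) is directed and has size less than \(k(\rho)\).
    The heights of its members have supremum \(\delta_*=\sup k[\delta]\). Let
    \(h^*\) be the system of \(\lim(k[g],\emptyset)\). We only need to show that
    \(h^*\) is locally split in \(M\). So fix, in \(M\), an infinite regular
    \(\mu<k(\rho)\) and a set \(a\subseteq\delta_*\) of size less than
    \(k(\rho)\). By our hypotheses, \(V\) and \(M\) agree on the cofinalities of
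    ordinals below \(\delta\).

    Define \(\pi:\delta\to\delta_*\) by
    \(\pi(i)=\sup\{k(\alpha)+1:\alpha<i\}\). This map belongs to \(M\) and is
    increasing, continuous, and cofinal. We have \(\pi(i)\leq k(i)\), with
    equality when \(\cf(i)<\rho\). The set
    \[\{(i,i',x)\in E : a\cap k(x)\cap[\pi(i),\pi(i'))\neq\emptyset\}\]
    belongs to \(M\), hence to \(V[g][r]\). It therefore equals \(A[r]\) for some
    code \(A\in V[g]\). By Lemma \ref{lma:basic}, there is a club
    \(C\subseteq\delta\) in \(V[g]\cap M\) that is safe for \(h^g\) and \(A\).
    Adding \(0\) to \(C\) does not affect safety, so assume \(0\in C\). The
    intervals \(J_i=[\pi(i),\pi(i'))\), for \(i\in C\), partition \(\delta_*\).

    Each \(h^*\res(\pi(i')+1)\) is an initial segment of some \(k(h^p)\), so in
    \(M\) we can choose \(\mu\)-splittings \(\langle d_i:i\in C\rangle\) of
    \(a\) for these systems. Given any sequence \(\langle t_i:i\in C\rangle\in M\)
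    of elements of \(Z_\mu\), define
    \[d(\alpha)=d_i(\alpha)+t_i\qquad(\alpha\in a\cap J_i).\]
    Translation permutes \(Z_\mu\), so \(d\) works at every active point of
    cofinality \(\mu\) in an interval \((\pi(i),\pi(i')]\). We must choose the
    \(t_i\) so that it also works at \(\pi(\eta)\) for all \(\eta\) in
    \[L=\{\eta<\delta:\eta\text{ is a limit point of }C,\ \cf(\eta)=\mu,\
    \pi(\eta)\text{ is active for }a\}.\]
    If \(\mu>\rho\), then \(L\) is empty and we take \(t_i=0\). Assume
    \(\mu\leq\rho\).

    For \(\eta\in L\), the set
    \[B_\eta=\{i\in C\cap\eta : a\cap h^*_{\pi(\eta)}\cap J_i\neq\emptyset\}\]
    is cofinal in \(\eta\). We claim it is not thin. If \(\mu=\rho\), this holds
    because \(\cf(\eta)=\rho\). If \(\mu<\rho\), then \(\pi(\eta)=k(\eta)\), so
    \(h^*_{\pi(\eta)}=k(h^g_\eta)\) and in particular
    \(h^g_\eta\neq\emptyset\). Since \(J_i\subseteq k(i')\), it follows that
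    \[B_\eta=\{i\in C\cap\eta:(i,i',h^g_\eta\cap i')\in A[r]\}.\]
    The claim now follows from the safety of \(C\).

    For \(\eta\in L\) and \(i\in B_\eta\), let
    \(v(\eta,i)=d_i(\min(a\cap h^*_{\pi(\eta)}\cap J_i))\). The function \(v\)
    belongs to \(M\) and is coded by a subset of \(\delta\). So it belongs to
    \(V[g][r]\), and by the chain condition it belongs to \(V[g][r\res\zeta]\)
    for some \(\zeta<\delta^+\). Here \(r\res\zeta\) consists of the first
    \(\zeta\) Cohen functions. Fix a surjection \(e:\rho\to Z_\mu\) in \(V\),
    and set
    \[t_i=e\bigl(\min\{\nu<\rho:(\textstyle\bigcup r)(\zeta+i,\nu)=1\}\bigr).\]
    This sequence lies in \(M\).

    Let \(\eta\in L\), \(\beta<\eta\), and \(z\in Z_\mu\). As \(B_\eta\) is not
    thin, any condition in the part of \(\bR\) above \(\zeta\) leaves the
    coordinate \(\zeta+i\) untouched for some \(i\in B_\eta\setminus\beta\). It
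    can then be extended to force \(t_i=z-v(\eta,i)\). By genericity over
    \(V[g][r\res\zeta]\), this equation does hold for some
    \(i\in B_\eta\setminus\beta\), and \(d\) takes the value \(z\) on
    \(a\cap h^*_{\pi(\eta)}\cap J_i\). Thus \(d\) is a \(\mu\)-splitting of
    \(a\).
\end{proof}

The passage from \(\delta_*\) back to \(\delta\) along a continuous map that
agrees with the embedding at small cofinalities is the part of this proof that
resembles the splitting argument in \cite{Goldberg,Usuba}. The safe clubs are
needed because \(a\) is arbitrary, and may even be disjoint from the range of
\(k\).

Proposition \ref{prp:master} depends on the generic \(r\), which will not
belong to our final model. The next lemma supplies such a generic over an
ultrapower. It is a known fact from work on Woodin's method for violating GCH
at a measurable cardinal (compare \cite{CummingsGCH,GitikMerimovich}), and we
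include a proof.

\begin{lma}\label{lma:cohen}
    Suppose \(2^\kappa=\kappa^+\) and \(j:V\to N\) is the ultrapower by a normal
    measure on \(\kappa\). Then \(j(\Add(\kappa,\kappa^{++}))\) is forcing
    equivalent to \(\Add(\kappa^+,\kappa^{++})\).
\end{lma}
\begin{proof}
    The intervals \(I_\beta=[\sup_{\alpha<\beta}j(\alpha+1),j(\beta)]\), for
    \(\beta<\kappa^{++}\), partition \(j(\kappa^{++})\). Let
    \(\mathbb Q_\beta=\Add(j(\kappa),I_\beta)^N\). The coordinates used by any
    condition in \(j(\Add(\kappa,\kappa^{++}))\) lie in \(j(x)\) for some
    \(x\subseteq\kappa^{++}\) of size \(\kappa\). The set \(j(x)\) meets
    \(I_\beta\) only if \(\beta\) is in the closure of \(x\), so a condition
    meets at most \(\kappa\) of the intervals. Since \(N^\kappa\subseteq N\), it
    follows that \(j(\Add(\kappa,\kappa^{++}))\) is isomorphic to the product of
    the \(\mathbb Q_\beta\) with supports of size at most \(\kappa\).

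    Each \(\mathbb Q_\beta\) is separative and \(\kappa^+\)-closed, and each of
    its conditions has \(\kappa^+\) pairwise incompatible extensions. It is
    included in \(j(\Add(\kappa,\beta+1))\), so its size is \(\kappa^+\). Any
    such poset has the same Boolean completion as \(\Add(\kappa^+,1)\)
    \cite[\S14]{CummingsHandbook}. Our product and
    \(\Add(\kappa^+,\kappa^{++})\) therefore embed densely in the same product
    of completions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colors}]
    By \cite{Laver}, there is an \(f:\kappa\to\kappa\) such that for each
    cardinal \(\theta\geq\kappa\), some \(\theta\)-supercompactness embedding
    \(k:V\to M\) with critical point \(\kappa\) satisfies
    \(k(f)(\kappa)>\theta\). Call such an embedding \emph{\(\theta\)-good}.

    Let \(\bP\) be the Easton support iteration of length \(\kappa\) that is
    trivial except at cardinals \(\rho\) that are measurable in \(V\) and closed
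    under \(f\). At such a stage, it forces with \(\bT\times\bR\) as defined at
    \(\rho\), from some choice of enumeration. This makes sense because the
    iteration below \(\rho\) is \(\rho\)-cc and of size at most \(\rho\), and
    preserves the inaccessibility of \(\rho\) and GCH at \(\rho\) and
    \(\rho^+\). The forcing at stage \(\rho\) is \(\rho\)-strategically closed.

    Let \(G\subseteq\bP\) be generic. If \(\theta\geq\kappa^{+3}\) and
    \(k:V\to M\) is \(\theta\)-good, then stage \(\kappa\) of \(k(\bP)\) is
    nontrivial. By the closure of \(M\), it is a poset \(\bT\times\bR\) as
    defined at \(\kappa\) in \(V[G]\). There is only a set of possibilities for
    \(\bT\), so fix one that arises in this way for arbitrarily large
    \(\theta\). Let \(g\subseteq\bT\) be \(V[G]\)-generic and let
    \(V^*=V[G][g]\). Lemma \ref{lma:coloring}, Lemma \ref{lma:basic}, and
    Proposition \ref{prp:guess} show that (2) holds in \(V^*\). To prove (1),
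    fix \(\lambda\geq\kappa\) and let \(\mathcal B\) be the power set of
    \(P_\kappa(\lambda)\), both computed in \(V^*\).

    \medskip\noindent\emph{Step 1: Over \(V^*\), the poset \(\bR\) forces that
    there is a fine ultrafilter on the algebra \(\mathcal B\) that is
    \(\kappa\)-complete for sequences in \(V^*\).}

    Let \(r\subseteq\bR\) be \(V^*\)-generic. Fix a transitive set in \(V\)
    containing \(H(\kappa^{++})^V\) and names for all members of
    \(\mathcal B\). Let \(\theta\geq\kappa^{+3}\) exceed its size, and be such
    that some \(\theta\)-good \(k:V\to M\) yields our poset \(\bT\). Then
    \(G*g*r\) is \(M\)-generic for the first \(\kappa+1\) stages of \(k(\bP)\).
    The next nontrivial stage is above \(\theta\), so the rest of
    \(k(\bP*\dot\bT)\) adds no \(\theta\)-sequences to \(M[G*g*r]\).

    Force with the rest of \(k(\bP)\) and lift \(k\) to
    \(k:V[G]\to M[k(G)]\). The restriction of \(k\) to
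    \(H(\kappa^{++})^{V[G]}\) belongs to \(M[k(G)]\), since its restriction to a
    set of names for the elements of this structure belongs to \(M\). Every
    subset of \(\kappa^+\) in \(M[k(G)]\) lies in
    \(M[G*g*r]\subseteq V^*[r]\). So Proposition \ref{prp:master} applies over
    \(V[G]\). Force with \(k(\bT)\) below a lower bound of \(k[g]\), and lift
    again to \(k:V^*\to M^*\). The ultrafilter
    \[\{X\in\mathcal B:k[\lambda]\in k(X)\}\]
    is fine and \(\kappa\)-complete for sequences in \(V^*\). It belongs to
    \(M^*\), because \(k\res\mathcal B\) does. Since \(\mathcal B\) belongs to
    \(M[G*g*r]\) and has size at most \(\theta\) there, the ultrafilter belongs
    to \(M[G*g*r]\), and hence to \(V^*[r]\).

    \medskip\noindent\emph{Step 2: In \(V^*\), there are an elementary embedding
    \(j:V^*\to N^*\) with critical point \(\kappa\) and an \(N^*\)-generic
    filter on \(j(\bR)\).}

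    Let \(j:V\to N\) be the ultrapower by a normal measure on \(\kappa\) such
    that \(\kappa\) is not measurable in \(N\). Then stage \(\kappa\) of
    \(j(\bP)\) is trivial, so the quotient \(j(\bP)/G\) is
    \(\kappa^+\)-strategically closed in \(N[G]\). In \(V[G]\), the model
    \(N[G]\) is closed under \(\kappa\)-sequences and contains at most
    \(|j(\kappa^+)|=\kappa^+\) dense subsets of this quotient. So we can build an
    \(N[G]\)-generic filter in \(V[G]\), and lift \(j\) to
    \(j:V[G]\to N[j(G)]\). The lift is the ultrapower of \(V[G]\) by a normal
    measure on \(\kappa\). Since \(\bT\) adds no \(\kappa\)-sequences, \(j[g]\)
    generates an \(N[j(G)]\)-generic filter on \(j(\bT)\). Hence \(j\) lifts in
    \(V^*\) to \(j:V^*\to N^*=N[j(G)][j(g)]\).

    By Lemma \ref{lma:basic}(3) and Lemma \ref{lma:cohen}, applied in \(V[G]\),
    there is a \(V[G]\)-generic filter \(r'\subseteq j(\bR)\) in \(V^*\). Every
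    antichain of \(j(\bR)\) in \(N^*\) has size at most \(j(\kappa)\) there. As
    \(j(\bT)\) adds no \(j(\kappa)\)-sequences, it lies in
    \(N[j(G)]\subseteq V[G]\). So \(r'\) is \(N^*\)-generic.

    \medskip
    We now combine the two steps. By Step 1 and the elementarity of \(j\), the
    model \(N^*[r']\) contains a fine ultrafilter \(\mathcal U\) on the algebra
    \(j(\mathcal B)\) that is \(j(\kappa)\)-complete for sequences in \(N^*\).
    Since \(N^*[r']\subseteq V^*\), the set
    \[\mathcal W=\{X\in\mathcal B:j(X)\in\mathcal U\}\]
    is a fine ultrafilter on \(P_\kappa(\lambda)\) in \(V^*\). It is
    \(\kappa\)-complete, because for \(\nu<\kappa\) and any sequence
    \(\langle X_\alpha:\alpha<\nu\rangle\in V^*\), the sequence
    \(\langle j(X_\alpha):\alpha<\nu\rangle\) is its image under \(j\) and so
    belongs to \(N^*\). As \(\lambda\) was arbitrary, \(\kappa\) is strongly
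    compact in \(V^*\).
\end{proof}

Combining a supercompactness embedding with the ultrapower by a measure of
Mitchell order zero is Magidor's idea; see \cite{ApterCummings} and
\cite[\S22]{CummingsHandbook}.

Theorem \ref{thm:colors} has no analog for \(\kappa=\omega\), since Jech and
Shelah \cite{JechShelah} proved \(\Part(\omega,\omega_1)\) in ZFC. The
construction needs \(\kappa\) to be uncountable already in Lemma
\ref{lma:coloring}, where a single small set \(a_y\) contains a cofinal subset
of \(h_\eta\). We do not know whether a strongly compact \(\kappa\) can fail to
satisfy \(\Part(\kappa,\lambda)\) for all \(\lambda>\kappa\) simultaneously.

It remains to deduce the statement with two colors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    If a supercompact cardinal is consistent, then it is consistent with GCH
    \cite{MenasGCH}. Pass to the extension given by Theorem \ref{thm:colors},
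    and color a pair \((x,y)\) according to whether \(F(x,y)=0\). Both colors
    occur on \([Y]^2\) for every cofinal \(Y\).
\end{proof}

\end{document}
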